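\documentclass[leqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{mathtools,amssymb}
\usepackage[colorlinks=true,linkcolor=red,citecolor=red]{hyperref}
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\B}{\mathbb{B}}

\title[A short proof of the rescaling principle]{A short proof of the rescaling principle for quasiregular curves}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short, self-contained proof of the Miniowitz--Zalcman rescaling principle of Ikonen and Pim for quasiregular curves into closed calibrated manifolds. The centre and the scale are read off from one minimization over pairs of points. The analysis consists of one integration by parts and the Poincar\'e inequality. Currents, isoperimetric inequalities, and higher integrability are not used.

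The same proof applies to every continuous nowhere vanishing form, closed or not, and to equibounded families in arbitrary Riemannian targets.
\end{abstract}

\maketitle

{
\hypersetup{linkcolor=black}
\setcounter{tocdepth}{1}
\tableofcontents
}

\section{Introduction}

\subsection{Background and the main theorem}

In this note, we give an elementary proof of the rescaling principle for quasiregular curves. Principles of this kind go back to Zalcman \cite{Zal75} and Brody \cite{Bro78}: \emph{a non-normal family of holomorphic disks in a compact target can be magnified so as to produce a non-constant entire curve}. Miniowitz \cite{Min82} proved the analogue for quasiregular mappings. Recently, Ikonen and Pim \cite{IP26} extended it to Pankka's quasiregular curves \cite{Pan20}, with targets calibrated in the sense of Harvey and Lawson \cite{HL82}.

We use the terminology of \cite{IP26}. All manifolds are smooth and Riemannian, and $2\le n\le m$. An \emph{$n$-calibrated $m$-manifold} $(N,\omega)$ is an $m$-manifold $N$ with a smooth closed $n$-form $\omega$ whose pointwise comass satisfies $c\le\|\omega\|\le1$ for some $c>0$. Let $M$ be an oriented $n$-manifold and $K\ge1$. A \emph{$K$-quasiregular curve} $F\colon M\to(N,\omega)$ is a continuous map of class $W^{1,n}_{\mathrm{loc}}$ with
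\begin{equation}\label{eq:distortion}
 (\|\omega\|\circ F)\,\|DF\|^n\le K\star F^*\omega\quad\text{almost everywhere},
\end{equation}
where $\|DF\|$ is the operator norm and $\star$ is the Hodge star. A family of maps is \emph{normal} if each of its sequences has a locally uniformly convergent subsequence. It is \emph{normal at $x$} if its restriction to some open neighbourhood of $x$ is normal.

The theorem we prove is \cite[Theorem~1.1]{IP26}.

\begin{theorem}[Miniowitz--Zalcman rescaling principle]\label{thm:main}
Suppose that $(N,\omega)$ is a closed $n$-calibrated $m$-manifold, $M$ is an oriented $n$-manifold, and $\mathcal F$ is a family of $K$-quasiregular curves $M\to(N,\omega)$ that is not normal at $x\in M$. Then there are $F_j\in\mathcal F$, vectors $v_j\to0$ in $T_xM$, and scales $\rho_j\to0^+$ for which the maps
\begin{equation}\label{eq:rescaled}
 G_j(z)=F_j\bigl(\exp_x(v_j+\rho_jz)\bigr)
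\end{equation}
converge locally uniformly to a non-constant, uniformly H\"older continuous $K$-quasiregular curve $G\colon T_xM\to(N,\omega)$.
\end{theorem}

Ikonen and Pim rescale where a fixed amount of \emph{energy} concentrates. They must then show that small energy gives equicontinuity, and that the energy is not lost in the limit. For the first task they use isoperimetric inequalities for integral currents and the Sobolev pushforward theory of \cite{Iko26}. For the second they use a reverse H\"older inequality and Gehring's lemma.

We rescale instead where a fixed small amount $\delta$ of \emph{oscillation} occurs. In normal coordinates at $x$, we minimize
\[
 |v|+j\,|v-w|
\]
over the pairs $(v,w)$ whose images under $F_j$ are at least $\delta$ apart. The minimizing pair gives the centre $v_j=v$ and the scale $\rho_j=|v-w|$. Uniform limits of the maps $G_j$ are then automatically non-constant. Moreover, by the triangle inequality, $G_j$ has small image on balls of radius $1/2$. On such a ball $\omega$ can be replaced by a constant form, and the geometry of $N$ plays no further role.

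The ingredients have well-known sources. It is remarked in \cite[Section~6]{IP26}, without details, that Miniowitz's argument with H\"older seminorms can be adapted to curves. Closer to our argument is Berteloot's lemma \cite[Lemma~1.3]{Ber24}, which rescales at pairs of points with separated images and takes a Schwarz-type estimate as a hypothesis. Either route needs an interior estimate and a limit theorem. For constant forms, the estimate is due to Onninen and Pankka \cite{OP21}; see \cite[Theorem~6.1]{HPP23} for the resulting normality of bounded families. The reduction to constant forms and the limit theorem are due to Pankka \cite[Lemma~5.2 and Theorem~4.1]{Pan20}. We assume none of these results, and our proof is shorter than one assembled from them for three reasons.
\begin{enumerate}
\item Berteloot nearly minimizes a quotient and uses a preliminary dilation to make the centres converge. We use an additive penalty, as in Ekeland's variational principle \cite{Eke74}. Its exact minimizer has all the required properties at once.
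\item The estimate in \cite{OP21} rests on an isoperimetric inequality for Sobolev maps, proved there by degree theory. Since any positive H\"older exponent will do, we can use Widman's hole-filling \cite{Wid71} instead.
\item A single inequality, Lemma~\ref{lem:parts}, gives both the interior estimate and the passage to the limit. As $\omega$ is never differentiated, we may divide it by its comass. The constant $K$ is then preserved by the weak lower semicontinuity of a norm.
\end{enumerate}

\subsection{Normality and Brody hyperbolicity}

The proof uses only that $\omega$ is continuous and nowhere zero. For such forms we still define quasiregular curves by \eqref{eq:distortion}. We obtain the following extension of \cite[Theorem~1.2]{IP26}.

\begin{theorem}[Brody's theorem for continuous forms]\label{thm:brody}
For a continuous nowhere vanishing $n$-form $\omega$ on a closed manifold $N$ and for $K\ge1$, the following are equivalent:
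\begin{enumerate}
\item there is no non-constant $K$-quasiregular curve $\R^n\to(N,\omega)$;
\item for every oriented $n$-manifold $M$, the $K$-quasiregular curves $M\to(N,\omega)$ form a normal family;
\item the $K$-quasiregular curves from the unit ball of $\R^n$ into $(N,\omega)$ form a normal family.
\end{enumerate}
\end{theorem}

This applies, for example, to the fundamental form of a compact Hermitian manifold that is not K\"ahler. Non-compact targets are covered by Theorem~\ref{thm:general} below. We do not recover the further quantitative results of \cite{IP26}, which express the H\"older exponent and the energy threshold through the isoperimetric constants of $N$.

\subsection{Structure of the paper}

Section~\ref{sec:prelim} fixes notation and lists the textbook facts that we use. In Section~\ref{sec:small}, we prove the interior estimate for curves of small oscillation. In Section~\ref{sec:rescaling}, we prove the rescaling principle and deduce Theorem~\ref{thm:brody} and a small-energy criterion for normality.

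\section{Preliminaries}\label{sec:prelim}

\subsection{Metric notation}

We write $\B(a,r)$ for an open ball in $\R^n$, with $\B(r)=\B(0,r)$ and $\B=\B(1)$. The mean of $f$ over a set $A$ is $f_A$. A map $G\colon\R^n\to N$ is \emph{uniformly H\"older continuous} if there are $C,\alpha>0$ with $d(G(y),G(z))\le C|y-z|^\alpha$ for all $y,z\in\R^n$.

\subsection{Manifolds and the comass norm}

From now on, $N$ is any manifold and $\omega$ is a continuous nowhere vanishing $n$-form on $N$, where $n\ge2$. As in \cite{IP26}, Sobolev maps into $N$ are defined through an isometric embedding $N\subset\R^\ell$; see also Remark~\ref{rem:nash}. On a compact subset of a component of $N$, the distances $d(p,q)$ and $|p-q|$ are comparable, so we may work with the latter.

The \emph{comass} $\|\xi\|$ of an $n$-covector $\xi$ is its maximum on orthonormal $n$-frames. We identify a covector $\xi=\sum_I\xi_I\,dy_I$ on $\R^\ell$ with a constant form. Then $|\xi_I|\le\|\xi\|$ and $|{\star f^*\xi}|\le\|\xi\|\,\|Df\|^n$.

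For $p\in N$, let $\pi_p\colon\R^\ell\to T_pN$ be the orthogonal projection, and set
\[
 \sigma(p)=\frac{\pi_p^*\omega_p}{\|\omega\|(p)}=\sum_I\sigma_I(p)\,dy_I.
\]
This covector on $\R^\ell$ has comass one and depends continuously on $p$. The differential of a Sobolev map into $N$ is tangent to $N$ almost everywhere, so \eqref{eq:distortion} is equivalent to
\begin{equation}\label{eq:normalized}
 \|DF\|^n\le K\star F^*\sigma,\qquad\text{where } F^*\sigma=\sum_I(\sigma_I\circ F)\,F^*dy_I.
\end{equation}

\subsection{Sobolev maps}

The \emph{energy} of $f$ on $U$ is $E(f|_U)=\int_U\|Df\|^n$. On domains in $\R^n$, both the energy and \eqref{eq:normalized} are invariant under translations and dilations of the variable.

Besides the Arzel\`a--Ascoli theorem and smooth approximation, we use two standard facts about maps into $\R^\ell$. The first is the Poincar\'e inequality \cite[Section~5.8.1]{Eva10}:
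\begin{equation}\label{eq:poincare}
 \int_A|f-f_A|^n\le C(n,\ell)\,s^n\int_A\|Df\|^n,\qquad f\in W^{1,n}(A,\R^\ell).
\end{equation}
Here $A$ is a ball $\B(y,s)$ or an annulus $\B(y,2s)\setminus\overline{\B}(y,s)$, which is connected because $n\ge2$.

The second is weak compactness and lower semicontinuity. Suppose that continuous maps $f_j\in W^{1,n}(U,\R^\ell)$ have bounded energies and converge uniformly to $f$ on a ball $U$. Then $f\in W^{1,n}(U,\R^\ell)$ and $Df_j\rightharpoonup Df$ weakly in $L^n(U)$. Hence, by convexity,
\begin{equation}\label{eq:lsc}
 \int_U\varphi\,\|Df\|^n\le\liminf_{j\to\infty}\int_U\varphi\,\|Df_j\|^n
\end{equation}
for every bounded measurable $\varphi\ge0$.

\section{Quasiregular curves of small oscillation}\label{sec:small}

\subsection{Integration by parts}

The following lemma records the classical telescoping computation behind the weak continuity of Jacobians; compare \cite{Res89} and \cite[Lemma~4.3]{Pan20}.

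\begin{lemma}\label{lem:parts}
Let $\xi$ be an $n$-covector on $\R^\ell$ with $\|\xi\|\le1$, and let $U\subset\R^n$ be open. For $f,g\in W^{1,n}_{\mathrm{loc}}(U,\R^\ell)$ and $\psi\in C_c^\infty(U)$,
\[
 \left|\int_U\psi\,(f^*\xi-g^*\xi)\right|
 \le C(n,\ell)\int_U|\nabla\psi|\,|f-g|\,\bigl(\|Df\|+\|Dg\|\bigr)^{n-1}.
\]
\end{lemma}

\begin{proof}
By linearity and relabelling, we may take $\xi=dy_1\wedge\dots\wedge dy_n$. By H\"older's inequality, both sides are continuous under $W^{1,n}_{\mathrm{loc}}$-convergence, so we may take $f$ and $g$ smooth. Then $f^*\xi-g^*\xi=d\eta$ for
\[
 \eta=\sum_{k=1}^n(-1)^{k-1}(f_k-g_k)\,df_1\wedge\dots\wedge df_{k-1}\wedge dg_{k+1}\wedge\dots\wedge dg_n.
\]
Stokes' theorem gives $\int\psi\,d\eta=-\int d\psi\wedge\eta$. Hadamard's inequality bounds each of the $n$ terms of $d\psi\wedge\eta$ by the integrand on the right of the claim.
\end{proof}

\subsection{Modulus of continuity estimate}

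We now show that small oscillation controls both the energy and the modulus of continuity.

\begin{proposition}\label{prop:holder}
Let $Y\subset N$ be compact and $L\ge1$. There are $\delta,C,\alpha>0$ with the following property. If $f\colon\B(a,10r)\to(N,\omega)$ is an $L$-quasiregular curve with values in $Y$ and $|f-f(a)|\le\delta$, then
\[
 E(f|_{\B(a,r)})\le C
 \quad\text{and}\quad
 |f(y)-f(z)|\le C\left(\frac{|y-z|}{r}\right)^{\alpha}
 \quad\text{for } y,z\in\B(a,r).
\]
The constants $C$ and $\alpha$ depend only on $n$, $\ell$, and $L$.
\end{proposition}

\begin{proof}
We may assume that $a=0$ and $r=1$. Below, $C=C(n,\ell,L)$ may change from line to line. By uniform continuity, choose $\delta\in(0,1]$ so that $\|\sigma(p)-\sigma(q)\|\le1/(2L)$ whenever $p,q\in Y$ and $|p-q|\le\delta$. For the constant form $\xi=\sigma(f(0))$, inequality \eqref{eq:normalized} gives $\|Df\|^n\le L\star f^*\xi+\frac12\|Df\|^n$. Thus
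\begin{equation}\label{eq:frozen}
 \|Df\|^n\le2L\star f^*\xi\quad\text{almost everywhere in }\B(10).
\end{equation}

Fix $y\in\B$ and write $H(s)=E(f|_{\B(y,s)})$. For $0<s\le4$, take a non-negative $\varphi\in C_c^\infty(\B(y,2s))$ with $\varphi=1$ on $\B(y,s)$ and $|\nabla\varphi|\le2/s$. Apply \eqref{eq:frozen}, and then Lemma~\ref{lem:parts} with $\psi=\varphi^n$ and a constant map $g\equiv c\in\R^\ell$. This gives
\[
 \int\varphi^n\|Df\|^n\le C\int|\nabla\varphi|\,|f-c|\,\bigl(\varphi\|Df\|\bigr)^{n-1}.
\]
The left side is finite, so H\"older's inequality yields the Caccioppoli inequality
\[
 H(s)\le\frac{C}{s^n}\int_A|f-c|^n,\qquad A=\B(y,2s)\setminus\overline{\B}(y,s).
\]

The choice $c=f(0)$ gives $H(4)\le C$, which proves the energy bound. The choice $c=f_A$, together with \eqref{eq:poincare}, gives $H(s)\le C_0\bigl(H(2s)-H(s)\bigr)$ for some $C_0=C_0(n,\ell,L)\ge1$. Adding $C_0H(s)$ to both sides, we get
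\[
 H(s)\le2^{-n\alpha}H(2s),\qquad\text{where } 2^{-n\alpha}=\frac{C_0}{C_0+1}.
\]
Since $H$ is non-decreasing, iteration shows that $H(s)\le Cs^{n\alpha}$ for $0<s\le4$.

We finish with the usual proof of Morrey's growth lemma \cite{Mor66}. Let $B=\B(y,s)$ with $y\in\B$ and $s\le4$, and let $B'\subset B$ be any ball of radius $s/2$. By Jensen's inequality and \eqref{eq:poincare},
\begin{equation}\label{eq:means}
 |f_{B'}-f_B|\le\left(\frac1{|B'|}\int_B|f-f_B|^n\right)^{1/n}\le CH(s)^{1/n}\le Cs^\alpha.
\end{equation}
Let $y,z\in\B$ be distinct and put $t=|y-z|<2$. Summing \eqref{eq:means} over the balls $\B(y,2^{-k}t)$, $k\ge0$, and using the continuity of $f$, we obtain $|f(y)-f_{\B(y,t)}|\le Ct^\alpha$. The same holds at $z$. By \eqref{eq:means} again, both $f_{\B(y,t)}$ and $f_{\B(z,t)}$ lie within $Ct^\alpha$ of $f_{\B(y,2t)}$. Hence $|f(y)-f(z)|\le Ct^\alpha$.
\end{proof}

\section{The Miniowitz--Zalcman rescaling principle}\label{sec:rescaling}

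We prove the principle in a stronger form. Theorem~\ref{thm:main} follows by taking $Y=N$.

\begin{theorem}\label{thm:general}
Let $\omega$ be a continuous nowhere vanishing $n$-form on a manifold $N$, and let $M$ be an oriented $n$-manifold. Let $\mathcal F$ be a family of $K$-quasiregular curves $M\to(N,\omega)$ with values in a compact set $Y\subset N$.

If $\mathcal F$ is not normal at $x\in M$, then there are $F_j\in\mathcal F$, $v_j\to0$, and $\rho_j\to0^+$ for which the maps \eqref{eq:rescaled} converge locally uniformly to a non-constant, uniformly H\"older continuous $K$-quasiregular curve $G\colon T_xM\to(N,\omega)$ with values in $Y$.
\end{theorem}

A family is \emph{equibounded} if it maps each compact set into a common compact set. After restriction to a precompact neighbourhood of $x$, the theorem applies to every such family. It therefore also contains \cite[Theorem~6.2]{IP26}, without the assumptions on curvature and injectivity radius.

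\begin{proof}[Proof of Theorem~\ref{thm:general}]
Identify $T_xM$ with $\R^n$ by an orientation-preserving linear isometry. Let $\kappa=\|D\exp_x\|^n/J_{\exp_x}$, where $J$ denotes the Jacobian. This function is continuous near $0$, and $\kappa(0)=1$. Fix a closed ball $Q=\overline{\B}(r_0)$ near which $\exp_x$ is an orientation-preserving diffeomorphism with $\kappa\le2$. For $F\in\mathcal F$, the chain rule shows that $f=F\circ\exp_x$ satisfies
\begin{equation}\label{eq:chart}
 \|Df\|^n\le K\kappa\star f^*\sigma\quad\text{almost everywhere in } Q.
\end{equation}
In particular, $f$ is $2K$-quasiregular in $\B(r_0)$. Let $\delta$ and $\alpha$ be given by Proposition~\ref{prop:holder} for $L=2K$.

\smallskip
\emph{Step 1: Choice of centres and scales.}
For each integer $j>1/r_0$, there are $F_j\in\mathcal F$ and $b_j\in\B(j^{-2})$ such that $f_j=F_j\circ\exp_x$ satisfies $|f_j(b_j)-f_j(0)|\ge\delta$. Otherwise, Proposition~\ref{prop:holder} would apply on $\B(j^{-2})$ to every $F\circ\exp_x$, and $\mathcal F$ would be normal at $x$ by the Arzel\`a--Ascoli theorem.

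Let $(v_j,w_j)$ minimize $|v|+j|v-w|$ on the non-empty compact set
\[
 \bigl\{(v,w)\in Q\times Q:|f_j(v)-f_j(w)|\ge\delta\bigr\},
\]
and put $\rho_j=|v_j-w_j|>0$. Comparison with $(0,b_j)$ gives $|v_j|+j\rho_j<1/j$. Hence $v_j\to0$, $\rho_j\to0$, and $G_j(z)=f_j(v_j+\rho_jz)$ is defined on $\overline{\B}(j)$.

If $z,z'\in\overline{\B}(j)$ and $|G_j(z)-G_j(z')|\ge\delta$, then comparison with the pair $(v_j+\rho_jz,\,v_j+\rho_jz')$ gives
\[
 |v_j|+j\rho_j\le|v_j|+\rho_j|z|+j\rho_j|z-z'|,
\]
that is, $|z-z'|\ge1-|z|/j$. Therefore
\begin{equation}\label{eq:small}
 |G_j-G_j(z)|<\delta\quad\text{on }\B(z,1/2),\quad\text{whenever }|z|\le j/2.
\end{equation}

\smallskip
\emph{Step 2: Convergence to a non-constant H\"older map.}
Each $G_j$ is $2K$-quasiregular. By \eqref{eq:small} and Proposition~\ref{prop:holder}, there is $C=C(n,\ell,K)$ with
\begin{equation}\label{eq:bounds}
 E(G_j|_{\B(z,1/20)})\le C\quad\text{and}\quad|G_j(z)-G_j(z')|\le C|z-z'|^\alpha
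\end{equation}
whenever $|z|\le j/2$ and $|z-z'|<1/20$. By the Arzel\`a--Ascoli theorem, we may pass to a subsequence along which $G_j$ converges locally uniformly to a map $G\colon\R^n\to Y$. We may also assume that the unit vectors $e_j=(w_j-v_j)/\rho_j$ converge to some $e$. Then
\begin{equation}\label{eq:nonconstant}
 |G(e)-G(0)|=\lim_j|G_j(e_j)-G_j(0)|=\lim_j|f_j(w_j)-f_j(v_j)|\ge\delta,
\end{equation}
so $G$ is not constant. The H\"older bound in \eqref{eq:bounds} passes to $G$ for all $z,z'\in\R^n$ with $|z-z'|<1/20$. For the remaining pairs, it holds with the constant $20^\alpha\operatorname{diam}Y$. Thus $G$ is uniformly H\"older continuous.

\smallskip
\emph{Step 3: Distortion of the limit.}
Fix a ball $U\subset\R^n$ and consider only large $j$. By \eqref{eq:bounds} and a finite covering, the energies $E(G_j|_U)$ are bounded. Hence $G\in W^{1,n}(U,\R^\ell)$. Since $G_j\to G$ uniformly on $U$, Lemma~\ref{lem:parts} and H\"older's inequality show that
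\[
 \int_U\psi\,G_j^*dy_I\longrightarrow\int_U\psi\,G^*dy_I
\]
for every multi-index $I$ and every $\psi\in C_c^\infty(U)$. The forms $G_j^*dy_I$ are bounded in $L^1(U)$. So the convergence extends to $\psi\in C_c(U)$, and it persists if $\psi$ is replaced on the left by functions $\psi_j$ converging uniformly to $\psi$. Given a non-negative $\varphi\in C_c(U)$, we take $\psi_j=\varphi\cdot(\sigma_I\circ G_j)$ and sum over $I$ to get $\int\varphi\,G_j^*\sigma\to\int\varphi\,G^*\sigma$.

By \eqref{eq:chart}, the map $G_j|_U$ is $K_j$-quasiregular with $K_j=K\sup_{z\in U}\kappa(v_j+\rho_jz)$, and $K_j\to K$. Now \eqref{eq:lsc} gives
\[
 \int_U\varphi\,\|DG\|^n\le\liminf_j\int_U\varphi\,\|DG_j\|^n
 \le\lim_jK_j\int_U\varphi\,G_j^*\sigma=K\int_U\varphi\,G^*\sigma.
\]
As $U$ and $\varphi$ are arbitrary, $G$ satisfies \eqref{eq:normalized} almost everywhere. Hence $G$ is a $K$-quasiregular curve.
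\end{proof}

\begin{remark}\label{rem:nash}
Nash's embedding theorem is only a convenience here. For any smooth embedding $N\subset\R^\ell$, write the Riemannian norm of $v\in T_pN$ as $|S(p)v|$, with $S$ a continuous matrix field. The left side of \eqref{eq:normalized} becomes $\|(S\circ F)DF\|^n$. For maps into $Y$, this is comparable to the Euclidean $\|DF\|^n$, and $\sigma$ is bounded on $Y$. So Proposition~\ref{prop:holder} holds with constants that also depend on $Y$ and the embedding. In Step~3, one applies lower semicontinuity to $(S\circ G_j)DG_j\rightharpoonup(S\circ G)DG$.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:brody}]
If (1) holds, then the family in (2) is normal at every point by Theorem~\ref{thm:general}, and hence normal by a diagonal argument. Condition (3) is a special case of (2). Finally, assume (3), and let $G\colon\R^n\to(N,\omega)$ be $K$-quasiregular. A subsequence of the curves $h_j(z)=G(jz)$ converges locally uniformly on $\B$ to a continuous map $h$. Along it, $G(z)=h_j(z/j)\to h(0)$ for every $z\in\R^n$. Thus $G$ is constant.
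\end{proof}

Concentration of energy, which is the starting point in \cite{IP26}, now follows from the rescaling, although with a different threshold; compare \cite[Corollary~5.4]{IP26}.

\begin{corollary}
In the setting of Theorem~\ref{thm:general}, there is $\varepsilon=\varepsilon(N,\omega,Y,K)>0$ with the following property. If $\mathcal F$ is not normal at $x$, then $\sup_{F\in\mathcal F}E(F|_V)\ge\varepsilon$ for every open neighbourhood $V$ of $x$.
\end{corollary}

\begin{proof}
We keep the notation from the proof of Theorem~\ref{thm:general}. Choose $s\in(0,1/20)$ with $Cs^\alpha\le\delta/4$, where $C$ is the constant in \eqref{eq:bounds}. By \eqref{eq:nonconstant}, one of $G(0)$ and $G(e)$ is at distance at least $\delta/2$ from the mean $G_{\B(2)}$. Hence $|G-G_{\B(2)}|\ge\delta/4$ on $\B(s)$ or on $\B(e,s)$. By \eqref{eq:poincare}, we get $E(G|_{\B(2)})\ge2\varepsilon$ with $\varepsilon=c(n,\ell)(s\delta)^n>0$. Since $\kappa\le2$, a change of variables gives $E(G_j|_{\B(2)})\le2E(F_j|_V)$ for large $j$. The claim follows from \eqref{eq:lsc}.
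\end{proof}

\end{document}
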